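\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lsim}{\preccurlyeq}

\title[Density and counting for a tangent system of forms]{Density and counting at integer points for an inhomogeneous ternary quadratic form and a tangent linear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when an inhomogeneous ternary quadratic form and a linear form tangent to its cone take a dense set of values on $\ZZ^3$. For algebraic coefficients, we show that density is equivalent to an asymptotic formula for the number of solutions. For real coefficients obeying a weak Diophantine condition, the formula holds outside a bounded number of planes. Neither the condition nor the planes can be dispensed with.
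\end{abstract}

\maketitle

\section{Introduction}
This paper counts the integer points at which an inhomogeneous ternary quadratic form and a linear form both take values in prescribed ranges. The subject goes back to the Oppenheim conjecture, proved by Margulis \cite{Ma}: a nondegenerate indefinite form in $n\geq3$ variables which is not proportional to a rational form maps $\ZZ^n$ to a dense subset of $\RR$. Dani and Margulis \cite{DM93} found the sharp lower bound for the number of solutions, and Eskin, Margulis and Mozes \cite{EMM1,EMM2} found asymptotic formulas. Ternary forms resisted the longest. They were treated under a Diophantine condition by Kim \cite{Kim}, and with an error term by Lindenstrauss, Mohammadi, Wang and Yang \cite{LMWY}.

\subsection*{Inhomogeneous quadratic forms}
For a quadratic form $Q$ and a vector $\xi$, write $Q_\xi(x)=Q(x+\xi)$. Margulis and Mohammadi \cite{MM} developed the quantitative theory of such forms. In particular, they obtained the sharp lower bound for $n\geq 3$ and the asymptotic formula for $n\geq5$.

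\subsection*{Systems of forms}
Suppose that $n=3$ and that the kernel of a linear form $L$ is tangent to the cone $\{Q=0\}$. Dani and Margulis \cite{DM90} showed that $(Q,L)(\ZZ^3)$ is dense in $\RR^2$ when the span of $Q$ and $L^2$ contains no nonzero rational form. Tangency cannot be omitted \cite{Da}. Bandi and Ghosh \cite{BG} studied the density of $(Q_\xi,L)(\ZZ^3)$, and their paper is our starting point. For $n\ge4$, see Gorodnik \cite{Go}.

Han, Lim and Mallahi-Karai \cite{HLM} proved an asymptotic formula for a class of non-tangent homogeneous pairs with $n\geq5$. They note that their method does not appear to reach tangent pairs. For homogeneous tangent pairs with $n=3$, Smith \cite{Sm} proved a lower bound with the expected constant for primitive solutions, and an effective version of it. We know of no earlier asymptotic formula in this case, even for $\xi=0$.

\subsection*{Results}
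From now on $Q$ is a nondegenerate indefinite form on $\RR^3$ with bilinear form $\langle\cdot,\cdot\rangle$, and $\xi\in\RR^3$. Tangency means that $L=\langle e,\cdot\rangle$ with $e\neq0$ and $Q(e)=0$, and we always assume it. Put
$$\PP=\operatorname{span}_\RR\{Q_\xi,\,L^2,\,L,\,1\}.$$
We call the system $(Q_\xi,L)$ \emph{totally irrational} if no nonconstant element of $\PP$ has rational coefficients.

Fix a norm on $\RR^3$. A \emph{window} is a nonempty bounded open set $\Omega\subset\RR^2$ whose boundary has measure zero. A \emph{solution} is a point $x\in\ZZ^3$ with
$$\|x\|<T,\qquad (Q_\xi(x),L(x))\in\Omega,\qquad L(x+\xi)\neq0,$$
and $N(T)$ is the number of solutions. For a totally irrational system, the last condition removes at most one line of integer points. If that line is parallel to $e$, then both forms are constant on it. The volume of the region suggests the formula
\begin{equation}\label{asym}
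N(T)\sim c(\Omega)\sqrt T,\qquad c(\Omega)=\sqrt{\frac{2}{|\det Q|\,\|e\|}}\iint_\Omega\frac{dq\,dl}{\sqrt{|l+L(\xi)|}} .
\end{equation}

\begin{theorem}\label{thm:dense}
The set $(Q_\xi,L)(\ZZ^3)$ is dense in $\RR^2$ if and only if the system is totally irrational. In that case $\liminf N(T)/\sqrt T\geq c(\Omega)$ for every window. Otherwise the set is nowhere dense.
\end{theorem}

Our main results supply the matching upper bound. Polynomials are normed by their largest coefficient.

\begin{theorem}\label{thm:planes}
There are absolute constants $\theta>0$ and $n_0$ with the following property. Let the system be totally irrational, and suppose that
\begin{equation}\label{dio}
\dist(G,\PP)\gg\exp(-\|G\|^{\theta})
\end{equation}
for all $G\in\ZZ[x_1,x_2,x_3]$ of degree two with nondegenerate quadratic part. Let $\Omega$ be a window.
\begin{enumerate}
\item For each $T$ one can choose at most $n_0$ affine planes so that the number of solutions outside them is asymptotic to $c(\Omega)\sqrt T$.
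\item Formula \eqref{asym} holds if and only if the largest number of solutions on one affine plane is $o(\sqrt T)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:alg}
Formula \eqref{asym} holds for every window in each of the following cases.
\begin{enumerate}
\item $Q$, $L$ and $\xi$ are algebraic and $(Q_\xi,L)(\ZZ^3)$ is dense.
\item $Q$ and $L$ are algebraic, no nonzero combination of $Q$ and $L^2$ is rational, the line $\RR e$ is not rational, and $\xi\in\RR^3$ is arbitrary.
\item $(Q,L)$ is replaced by $(Q\circ h,L\circ h)$, where $h$ lies outside a null subset of $\SL(3,\RR)$, and $\xi\in\RR^3$ is then arbitrary.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks}:
\begin{enumerate}
\item Total irrationality fails in exactly two situations. Either $L$ is proportional to a rational form, or some $Q+\beta L^2$ is proportional to a rational form and $\xi\in\QQ^3+\RR e$. Indeed, the critical points of the polynomials $Q_\xi+\beta L^2+\gamma L$, $\gamma\in\RR$, fill the line $-\xi+\RR e$.

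\item Theorem 1.1 of \cite{BG} (we refer to the arXiv version) asserts density when every nonzero combination of $Q_\xi$ and $L^2$ has a quadratic or a linear part that is not proportional to a rational form. Theorem \ref{thm:dense} both corrects and extends this statement. Let $Q=2x_1x_3-x_2^2$. For $\xi=e=(1,\sqrt2,1)$ that hypothesis holds, but $Q_\xi-2L=Q$ is integer valued, so density fails. For $e=(1,2^{1/3},2^{-1/3})$ and $\xi=(\sqrt3,0,0)$ the hypothesis fails, but density and \eqref{asym} hold.

\item The lower bound comes from Ratner's theorem, along the lines of \cite{DM93,Sm}. Most of our work concerns the solutions produced while the unipotent orbit is high in the cusp. We borrow from \cite{Kim} the idea that five almost isotropic lattice vectors determine a nearby rational form, and from \cite{DM93} the covering argument of the linearization method. The treatment of coplanar points is in the spirit of the major arcs of \cite{Hu}, and the subspace theorem is applied to monomials as in \cite{CZ}. We obtain no error term.
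\end{enumerate}

One would like \eqref{asym} to hold for all totally irrational systems, at least after a few planes are removed. This is false.

\begin{theorem}\label{thm:ex}
Let $\xi=0$ and $\Omega=(-1,1)^2$.
\begin{enumerate}
\item Some totally irrational system satisfies \eqref{dio} and has $N(T)\geq T^{4/5}$ for arbitrarily large $T$.
\item For some totally irrational system there is a sequence $T_j\to\infty$ such that more than $j\sqrt{T_j}$ solutions remain after any $T_j^{1/6}$ planes are removed.
\end{enumerate}
\end{theorem}

\section{Notation}
Let $\V$ be the space of real polynomials $p(t)$ of degree at most two. Volumes and determinants refer to the coordinates $X_1=p(0)$, $X_2=p'(0)$, $X_3=p''$. Put
$$B(p,r)=pr''-p'r'+p''r\in\RR,\qquad Q_0(p)=B(p,p),\qquad [p,r]=pr'-p'r\in\V .$$
Then $Q_0=2X_1X_3-X_2^2$ and $B([p,r],v)=\det(p,r,v)$. The maps $u_tp=p(t+\cdot)$ and $D_Rp=p(R\,\cdot)/R$ preserve $B$ and the determinant. Write $U=\{u_t\}$ and
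$$\|p\|_t=\max(|p(t)|,|p'(t)|,|p''|),\qquad |p|_J=\sup_J|p| .$$
For $R\geq1$ we have $R^{-1}\|p\|_t\le\|D_Rp\|_{t/R}\le R\|p\|_t$. If $y''\neq0$, then $s(y)$ denotes the zero of $y'$, so that
\begin{equation}\label{vertex}
y(t)=\frac{Q_0(y)}{2y''}+\frac{y''}{2}\,(t-s(y))^2 .
\end{equation}
In the coordinates $(q,l,s)=(Q_0(y),y'',s(y))$, the volume element is $\frac12\,dq\,dl\,ds$.

For polynomials of degree $d\le4$ and intervals $J\subset I$, the inequalities of Markov and Remez give
\begin{equation}\label{markov}
|p^{(k)}|_J\ll |p|_J/|J|^k,\qquad |p|_I\ll(|I|/|J|)^d\,|p|_J .
\end{equation}
The second holds for every measurable $J\subset I$. On $\V$ the first implies
\begin{equation}\label{det}
|[p,r]|_J\ll |p|_J|r|_J/|J|,\qquad |\det(p,r,v)|\ll|p|_J|r|_J|v|_J/|J|^3 .
\end{equation}

Let $\Lambda=\Delta+\zeta$, where $\Delta\subset\V$ is a lattice of covolume one. Let $\Delta^*$ be the dual of $\Delta$ with respect to $B$. Then $[\Delta,\Delta]\subset\Delta^*$ and $[\Delta^*,\Delta^*]\subset\Delta$. A \emph{lattice vector} is a nonzero element of the disjoint union of $\Delta$ and $\Delta^*$. We count lattice vectors up to sign, and call some of them \emph{coplanar} if they lie in a linear plane. Put
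$$\delta(t)=\min\{\|p\|_t:\ p\text{ a lattice vector}\}\le1 .$$

\begin{definition}
Let $\Phi(y)=Ay+r$ be an affine map of $\V$, with $A$ symmetric for $B$. We call $\Phi$ \emph{integral} if $\Phi(\Lambda)\subset\Delta^*$, and \emph{nondegenerate} if $A$ is invertible. We write $\|\Phi\|_t$ for the largest modulus of a coefficient of $u_t\Phi u_{-t}$. These coefficients are polynomials in $t$ of degree at most four.
\end{definition}

A system gives rise to such a $\Lambda$ as follows. Dividing $Q$ by $(\det Q)^{1/3}$ and rescaling $\Omega$ changes neither side of \eqref{asym}, so assume $\det Q=1$. Witt's theorem gives a volume preserving linear map $g:\RR^3\to\V$ with $Q=Q_0\circ g$ and $ge=1$. Then $L(x)=(gx)''$. We take $g$ algebraic if $Q$ and $L$ are algebraic.

In Sections \ref{s:dense}--\ref{s:alg} we put $\Delta=g\ZZ^3$ and $\zeta=g\xi$, identify $x$ with $y=g(x+\xi)$, and translate $\Omega$ by $(0,L(\xi))$. Solutions then satisfy $(Q_0(y),y'')\in\Omega$ and $y''\neq0$. The space $\PP$ becomes the span of $Q_0,X_3^2,X_3,1$, which is the space of all $U$-invariant polynomial functions of degree at most two. If the system is totally irrational, then $\Delta^*$ contains no nonzero constant.

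\section{Preparatory Lemmata}
Here $\Lambda$ is arbitrary, $b\geq2$ is fixed, and implied constants depend only on $b$. Put
$$Y=\{y\in\Lambda:\ |Q_0(y)|\le b,\ b^{-1}\le|y''|\le b\}.$$
By \eqref{vertex}, $\|y\|_{s(y)}\ll1$ for $y\in Y$. We begin with three standard facts.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If a convex body in dimension two or three contains $m$ points of an affine lattice of covolume one, not all in a hyperplane, then its volume is $\gg m$.
\item The number of $y\in Y$ with $|s(y)-t|\le1$ is $O(1/\delta(t))$.
\item The set $\{|t|\le S:\delta(t)\le\eta\}$ has measure $O(S\sqrt{\eta/\delta(0)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), triangulate the convex hull using all the points as vertices. In (2), the number is $O(1+\lambda_1^{-1}+(\lambda_1\lambda_2)^{-1})$, where $\lambda_i$ are the successive minima of $\Delta$ for $\|\cdot\|_t$. Taking a bracket shows that $\lambda_1\lambda_2\gg\delta(t)$. Part (3) is the nondivergence estimate \cite[Theorem 5.2]{KM} for polynomials of degree two, applied to $\Delta$ and to $\Delta^*$.
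\end{proof}

\begin{lemma}\label{l:line}
Let $y\in Y$ and $0\neq v\in\V$. The set of $k\in\RR$ with $|Q_0(y+kv)|\le b$ and $|y''+kv''|\le b$ consists of at most two intervals. The one containing $0$ has length $O(1/\|v\|_{s(y)})$.
\end{lemma}
\begin{proof}
The first claim is clear. If the set contains an interval of length $\sigma$ containing $0$, then \eqref{markov} gives $|v''|,|B(y,v)|\ll\sigma^{-1}$ and $|Q_0(v)|\ll\sigma^{-2}$. At $t=s(y)$ we have $B(y,v)=y''v(t)+y(t)v''$, so $|v(t)|\ll\sigma^{-1}$. Finally, $v'(t)^2=2v(t)v''-Q_0(v)\ll\sigma^{-2}$.
\end{proof}

Call a primitive lattice vector $p$ \emph{$\eta$-short at $t$} if $\|p\|_t\le48\eta$ and $\delta(t)\geq\eta/2$.

\begin{lemma}\label{l:coplanar}
Let $\eta$ be sufficiently small and let $I$ be an interval.
\begin{enumerate}
\item Suppose that five coplanar vectors of one lattice are each $\eta$-short somewhere in $I$, and that $|I|\le K/\eta$ with $K\geq1$. Then $|I|\gg1/\eta$, and $\delta\ll K^7\eta$ throughout $I$.
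\item The number of vectors that are $\eta$-short somewhere in $I$ is $O(1+\eta|I|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p_i$ be short at $t_i$, and let $w$ be a primitive vector of the other lattice orthogonal to all $p_i$. Let $\mathcal Z$ be the multiset of complex zeros of $w$, and $a$ its leading coefficient. Then
\begin{equation}\label{prod}
\|w\|_t\asymp|a|\prod_{z\in\mathcal Z}(1+|t-z|).
\end{equation}
Put $d_i=1+\dist(t_i,\mathcal Z)$, which is infinite if $w$ is constant. Evaluating $wp_i''=w'p_i'-w''p_i$ at $t_i$ gives $|p_i''|\ll\eta/d_i$ when $d_i\geq2$, and this bound is trivial otherwise. For $i\ne j$, the bracket $[p_i,p_j]$ is a nonzero integer multiple of $w$. With $h=|t_i-t_j|$, Taylor's formula therefore gives
\begin{equation}\label{two}
\eta/2\le\|w\|_{t_j}\ll\|p_i\|_{t_j}\|p_j\|_{t_j}\ll\eta^2(1+h+h^2/d_i).
\end{equation}

We claim that, after renumbering, $d_2\geq d_1\gg1/(K\eta)$. We may assume that $w$ is nonconstant. Three of the times have a common nearest zero. Number them so that $d_1\le d_2\le d_3$. For $i<j\le3$ we have $|t_i-t_j|\le2\dist(t_j,\mathcal Z)$. Hence $|t_1-z|\le3|t_j-z|$ for all $z\in\mathcal Z$, and \eqref{prod} yields $\|w\|_{t_j}\gg\eta d_j/d_1$. On the other hand, \eqref{two} yields $\|w\|_{t_j}\ll\eta^2d_j^2/d_i$. So $d_j/d_i\gg1/(\eta d_1)$, and
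$$1+\frac K{\eta d_1}\geq\frac{d_3}{d_2}\cdot\frac{d_2}{d_1}\gg\frac1{(\eta d_1)^2}.$$
This proves the claim.

Now \eqref{two} gives $\eta\ll\|w\|_{t_2}\ll\eta^2(1+|I|+K\eta|I|^2)\ll K^3\eta$. By \eqref{prod}, $\|w\|_t\ll K^3\eta(1+|I|/d_2)^2\ll K^7\eta$ on $I$. If $|I|\le1/\eta$, then we may take $K=1$, and we find $1\ll\eta(1+|I|)$.

(2) If $|I|\le c/\eta$ with $c$ small, then \eqref{det} shows that any three such vectors of one lattice have determinant less than one in modulus. So all of them are coplanar, and by (1) there are at most four. In general, subdivide $I$.
\end{proof}

\begin{lemma}\label{l:five}
There is an absolute constant $C$ with the following property. Let $K\geq C$ and let $I$ be an interval of length $H\geq K^{3C}$. Let $p_1,\dots,p_5$ lie in one of the two lattices, with no three coplanar. Suppose that there are $t_i\in I$ and $y_i\in\Lambda$ with $\|p_i\|_{t_i}\le K/H$ and $\|y_i\|_{t_i}\le K$. Then some nondegenerate integral map $\Phi$ satisfies $\|\Phi\|_t\le K^C$ on $I$, and every integral map $\Psi$ with $\|\Psi\|_t\le H^{1/2}$ on $I$ is an integer multiple of $\Phi$.
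\end{lemma}
\begin{proof}
Write $X\lsim X'$ for $X\le K^{O(1)}X'$, with an absolute exponent. Give $\V$ the norm $\|p\|_I=|p|_I/H$, and give quadratic forms the induced norm. A translation followed by $D_H$ turns $\|\cdot\|_I$ into a fixed norm without changing $B$ or determinants. For $t\in I$ we have $H^{-1}\|p\|_t\ll\|p\|_I\ll H\|p\|_t$. Thus $\|p_i\|_I\lsim1$. Also $|Q_0(p_i)|\lsim H^{-2}$.

The form $F_5(x)=\det(p_1,p_2,x)\det(p_3,p_4,x)$ vanishes at $p_1,\dots,p_4$ and takes a nonzero integer value at $p_5$. Define $F_1,\dots,F_4$ analogously. Put $\tilde F_5(x)=\det(p_1,p_3,x)\det(p_2,p_4,x)$ and
$$F=F_5(p_5)\tilde F_5-\tilde F_5(p_5)F_5,\qquad E=\sum_{i=1}^5\frac{Q_0(p_i)}{F_i(p_i)}F_i .$$
Then $\|F\|_I\lsim1$ and $\|E\|_I\lsim H^{-2}$. The form $F$ is integer valued on the lattice. It defines the unique conic through the five points, and is therefore nondegenerate. Since $Q_0-E$ vanishes at these points and has norm $\asymp1$, we have $F=\lambda(Q_0-E)$ with $|\lambda|\lsim1$. It follows that $|F(x)|\lsim\|x\|_t^2$ for all $t\in I$.

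Write $2F(x)=B(Ax,x)$ with $A$ symmetric. Then $A$ is invertible, it maps the lattice of the $p_i$ into the other lattice, and $\|Ax\|_t\lsim\|x\|_t$ on $I$. If the $p_i$ lie in $\Delta^*$, replace them by the $Ap_i$, replace $K$ by a power of $K$, and start again. So we may assume $p_i\in\Delta$.

Let $n=\det(p_1,p_2,p_3)$. Define $\Phi(y)=nAy+r$ by requiring $B(\Phi(y_i),p_i)=0$ for $i\le3$. Then $|B(r,p_i)|\lsim H^{-1}$ for $i\le 3$, and Cramer's rule gives $\|r\|_I\lsim H^{-1}$. Hence $\|\Phi\|_t\lsim1$ on $I$. For $y\in\Lambda$ and $i\le 3$ we have $B(\Phi(y),p_i)=nB(A(y-y_i),p_i)\in n\ZZ$. As $n\Delta\subset\ZZ p_1+\ZZ p_2+\ZZ p_3$, the map $\Phi$ is integral.

Let $\Psi$ be as in the statement, with linear part $\tilde A$. The integers $B(\tilde Ap_i,p_i)$ and $B(\Psi(y_i),p_i)$ have modulus $\lsim H^{-1/2}$, so they vanish if $C$ is large. The first five equations give $\tilde A\in\RR A$, and the others then give $\Psi\in\RR\Phi$. It remains to replace $\Phi$ by a generator of the discrete group of integral maps in $\RR\Phi$.
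\end{proof}

For $j\geq0$ write $\ep=2^{-j}$ and
$$Y_j(S)=\{y\in Y:\ -S\le s(y)<S,\ \ \ep/2<\delta(s(y))\le\ep\}.$$
For each $y\in Y$ fix a lattice vector $p_y$ attaining $\delta(s(y))$. With $K=j^4$, consider the condition
\begin{equation}\label{good}
\begin{gathered}
\delta(0)\geq\sqrt\ep,\text{ and no nondegenerate integral map}\\
\text{has }\|\Phi\|_t\le K^{C+4}\text{ throughout }[-S,S].
\end{gathered}
\end{equation}

\begin{lemma}\label{l:few}
If $j$ is large and \eqref{good} holds, then the number of distinct $p_y$ with $y\in Y_j(S)$ is $O(1+S\ep/K)$.
\end{lemma}
\begin{proof}
Enlarging $S$ preserves \eqref{good}, so assume $S\geq K/\ep$. Cut $[-S,S]$ into intervals $I$ of equal length $H\in[K/(2\ep),K/\ep]$. Attach to $I$ the vectors $p_y$ with $s(y)\in I$. By Lemma \ref{l:coplanar} there are $O(K)$ of them. Call $I$ \emph{crowded} if more than sixteen come from one lattice. It suffices to show that the crowded intervals have total length $O(S/K)$.

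If five of the vectors from one lattice are coplanar, then $\delta\ll K^7\ep$ on $I$. By Lemma \ref{l:basic}(3), such intervals have total length $\ll K^4\ep^{1/4}S\ll S/K$.

Let $\mathcal I$ be the family of the remaining crowded intervals. Each $I\in\mathcal I$ has five vectors with no three coplanar, since the six planes spanned by four vectors contain at most twelve further ones. So Lemma \ref{l:five} provides a map $\Phi_I$. Let $I^+$ be the largest subinterval of $[-S,S]$ containing $I$ on which $\|\Phi_I\|_t\le K^{C+4}$. By \eqref{good}, equality holds at an endpoint of $I^+$.

If $\tilde I\in\mathcal I$ meets $I^+$, then $\|\Phi_I\|_t\ll K^{C+4}$ on $\tilde I$ by \eqref{markov}. The uniqueness in Lemma \ref{l:five} gives $\Phi_I=\pm\Phi_{\tilde I}$, so that $\|\Phi_I\|_t\le K^C$ on $\tilde I$. By the Remez inequality in degree four, the members of $\mathcal I$ cover a proportion $O(1/K)$ of $I^+$. To finish, choose a subfamily of the $I^+$ with the same union and multiplicity at most two.
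\end{proof}

\begin{definition}\label{d:flat}
A set $Z\subset\Lambda$ of $m\geq1$ points is \emph{flat} if there are a primitive lattice vector $p$ and an interval $J$ of length $\tau\geq1$ such that $|p|_J\ll\tau/m$, each $y\in Z$ has $\|y\|_t\ll1$ for some $t\in J$, and one of the following holds:
\begin{enumerate}
\item[(a)] $p\in\Delta$, $\tau=1$, and $Z$ lies on a line parallel to $p$;
\item[(b)] $p\in\Delta^*$, and $|B(p,y)|<1/2$ for all $y\in Z$.
\end{enumerate}
\end{definition}
In case (b), $Z$ lies on a plane determined by $p$, because $B(p,\Lambda)$ is a coset of $\ZZ$.

\begin{lemma}\label{l:main}
Let $S\geq1$ be a power of two. After removing $O(\log 2S)$ flat subsets with $J\subset[-S,S]$, the set $Y_j(S)$ has $O(S)$ elements. If $j\geq1$ and \eqref{good} holds, then $O(S)$ can be replaced by $O(S/j^2)$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:basic}(2) we may assume that $j$ is large. Consider the dyadic intervals of lengths $1,2,4,\dots,S$. For $y\in Y_j(S)$, let $J_y$ be the largest one that contains $s(y)$ and on which $|p_y|\le3\ep$. (The one of length $1$ qualifies.) A \emph{block} is the set of all $y$ with given $(p_y,J_y)=(p,J)$. Write $\tau=|J|$. By Lemma \ref{l:basic}(2), the block has $m\ll\tau/\ep$ elements.

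\emph{Claim: either $m\ll\tau$, or the block is a union of at most two flat sets.}

If $p\in\Delta^*$, then $|B(p,y)|\ll\ep$ on the block, which is thus flat. Let $p\in\Delta$, and suppose that the block meets $k$ lines parallel to $p$. Lemma \ref{l:line} gives $m\ll k/\ep$. If $k=1$, it also splits the block into at most two flat sets of type (a). Let $k\geq2$. Points of the block have $|y|_J\ll\tau^2$, so for any three of them \eqref{det} gives
$$|[p,y_1-y_0]|_J\ll\ep\tau,\qquad|\det(p,y_1-y_0,y_2-y_0)|\ll\ep\tau .$$
The lines define $k$ points of $\Lambda/\ZZ p\cong\ZZ^2$. All triangles on these points have area $O(\ep\tau)$, and hence so does their convex hull. If the points are not collinear, then $k\ll\ep\tau$ by Lemma \ref{l:basic}(1), and $m\ll\tau$. If they are collinear, then all the brackets $[p,y_1-y_0]$ are integer multiples of one primitive $w\in\Delta^*$, and some multiplier is at least $k-1$. Thus $|w|_J\ll\ep\tau/k\ll\tau/m$, and $|B(w,y)|\ll\tau/m$ on the block. So the block is flat of type (b) unless $m\ll\tau$. This proves the claim.

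Next we count the blocks with given $\tau$. The set $\{|p|\le3\ep\}$ has at most two components, so each $p$ occurs in at most four of these blocks. Markov's inequality gives $|p'|_J\le24\ep/\tau$ and $|p''|\le48\ep/\tau^2$. Hence $D_\tau p$ is $(\ep/\tau)$-short for $D_\tau\Lambda$ at $s(y)/\tau$. By Lemma \ref{l:coplanar}(2), the number of blocks is $O(1+n_\tau)$ with $n_\tau=S\ep/\tau^2$. Under \eqref{good}, Lemma \ref{l:few} lets us take $n_\tau=S\ep\min(\tau^{-2},j^{-4})$ instead.

The lengths with $n_\tau\geq1$ contribute $\ll\sum_\tau n_\tau\tau/\ep$ points. This is $O(S)$ in general and $O(S/j^2)$ under \eqref{good}. Every other length has $O(1)$ blocks, to which we apply the claim. After removing the flat sets we are left with $O(\tau_*)$ points, where $\tau_*\le S$ is the greatest length that occurs. Since $\delta\le48\ep$ on every $J_y$, Lemma \ref{l:basic}(3) gives $\tau_*\ll\ep^{1/4}S$ under \eqref{good}.
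\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{s:dense}
Suppose that a nonconstant element $\alpha Q_\xi+\beta L^2+\gamma L+\gamma_0$ of $\PP$ has integer coefficients. Then all values of the system lie in the closed nowhere dense set $\{(q,l):\alpha q+\beta l^2+\gamma l+\gamma_0\in\ZZ\}$. So assume that the system is totally irrational. From now on, implied constants may depend on the system and the window.

Give $\V$ the rational affine structure defined by $\Lambda$. Let $\mathbf F$ be the smallest $\QQ$-subgroup of the special affine group containing $U$, and let $\F=\mathbf F(\RR)^\circ$. We use the following consequence of Ratner's theorems \cite{Ra} and \cite[Proposition 3.2]{Sh}. The radical of $\mathbf F$ is unipotent, the orbit $\F\Lambda$ in the space of affine lattices is closed and carries an $\F$-invariant probability measure $\mu$, and
\begin{equation}\label{ratner}
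\frac1{2S}\int_{-S}^S\varphi(u_t\Lambda)\,dt\longrightarrow\int\varphi\,d\mu
\end{equation}
for every bounded continuous $\varphi$. Write $\hat f(\tilde\Lambda)=\sum_{y\in\tilde\Lambda}f(y)$.

\begin{lemma}\label{l:siegel}
If $f\geq0$ is continuous with compact support in $\{X_3\neq0\}$, then $\int\hat f\,d\mu=\int_\V f$.
\end{lemma}
\begin{proof}
If $\F$ contains all translations, average over them. Assume that it does not, and let $\F_0$ be its linear part. Over $\mathbb C$, the group $U$ has exactly one invariant subspace of each dimension. So every $\F_0$-invariant subspace equals its Galois conjugates and is rational. In particular $\F_0$ has no invariant plane, since $\{X_3=0\}$ is not rational. We show that $\F$ has an open orbit $O$ whose complement lies in a line inside $\{X_3=0\}$.

\emph{Case 1: $\F_0$ is irreducible.} Then $\F$ contains no nontrivial translation and is semisimple. It has a unique fixed point $z$, which is rational and has $z''=0$. The group $\F_0$ is either $\SL(3,\RR)$ or the identity component of the orthogonal group of a form $F$. This form is unique up to scalars, so it may be taken rational. But then $F(y-z)$ would be a rational element of $\PP$. Hence $\F_0=\SL(3,\RR)$ and $O=\V\setminus\{z\}$.

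\emph{Case 2: $\F_0$ preserves the line of constants.} This line is rational, and $\F_0$ fixes it pointwise by the minimality of $\mathbf F$. The action on the quotient is irreducible, so it has image $\SL(2,\RR)$. Its kernel is nontrivial, for otherwise complete reducibility would give an invariant plane. Therefore $\F_0$ is the full stabilizer of $1\in\V$ in $\SL(3,\RR)$.

View the Lie algebra of $\F$ as a space of vector fields. It contains $W_1=X_2\partial_1+X_3\partial_2$ and some field $W_2=X_2\partial_1+\sum c_i\partial_i$. Their Lie brackets are
$$[W_1,W_2]=(X_3-c_2)\partial_1-c_3\partial_2,\qquad[W_1,[W_1,W_2]]=c_3\partial_1 .$$
So the algebra contains a nonzero field $\phi(X_2,X_3)\partial_1$ with $\phi$ affine. The common zeros of all such $\phi$ form a proper $\F$-invariant affine subspace of the $(X_2,X_3)$-plane, which must be empty or a fixed point. On that plane $\F$ acts either transitively, or as $\SL(2,\RR)$ about a fixed point, where necessarily $X_3=0$. Hence $\F$ is transitive on $\V$, or on the complement of the line above that point.

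In both cases, the number of points of the lattice $\tilde\Lambda-\tilde\Lambda$ in the unit ball is $\mu$-integrable, by Siegel's mean value formula \cite{Si} in dimension three or two. The number of points of $\tilde\Lambda$ in a ball of radius $r\geq1$ is at most $O(r^3)$ times this function. Thus $f\mapsto\int\hat f\,d\mu$ is a locally finite $\F$-invariant measure, and on $O$ it is a constant multiple of Lebesgue measure. For each $\tilde\Lambda$, the set $\tilde\Lambda\cap O$ has density one. Dominated convergence as $r\to\infty$ shows that the constant is $1$.
\end{proof}

Call a solution \emph{$\rho$-typical} if $|y''|\geq\rho$ and $\delta(s(y))\geq\rho$, and let $N_\rho(T)$ count these solutions. Part (1) of the next lemma completes the proof of Theorem \ref{thm:dense}.

\begin{lemma}\label{l:typ}
\begin{enumerate}
\item We have $\limsup_{T}N_\rho(T)/\sqrt T\le c(\Omega)$ for every $\rho>0$, and $\liminf_TN_\rho(T)/\sqrt T\to c(\Omega)$ as $\rho\to0$.
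\item For fixed $\rho$, a plane contains $o(\sqrt T)$ $\rho$-typical solutions, uniformly over all planes.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $0\le\phi\in C_c(\RR\times\RR^\times)$ and $0\le\psi\in C_c((-1,1))$ with $\int\psi=1$. Put $f(y)=\phi(Q_0(y),y'')\psi(s(y))$, so that $\int\hat f\,d\mu=\frac12\iint\phi$. Let $\Sigma_\rho(S)$ be the sum of $\phi(Q_0(y),y'')$ over $y\in\Lambda$ with $|s(y)|\le S$ and $\delta(s(y))\geq\rho$. We have $s(u_ty)=s(y)-t$, and $\delta$ changes by at most a factor $3$ in unit time. By Lemma \ref{l:basic}(2), for a suitable constant $C_\rho$,
$$\Sigma_\rho(S)\le\int_{-S-1}^{S+1}\min(\hat f,C_\rho)(u_t\Lambda)\,dt .$$
If $0\le\chi\le1$ is continuous with compact support, and $\rho$ is small in terms of $\chi$, then
$$\Sigma_\rho(S)\geq\int_{-S+1}^{S-1}(\chi\hat f)(u_t\Lambda)\,dt .$$
By \eqref{ratner}, $\limsup\Sigma_\rho(S)/S\le\iint\phi$. Letting $\chi$ increase to $1$, we see that $\liminf\Sigma_\rho(S)/S\to\iint\phi$ as $\rho\to0$.

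On the support of $\phi$, \eqref{vertex} gives $\|x\|=\frac12\|e\||y''|s(y)^2+O(1+|s(y)|)$. So $\|x\|<T$ amounts to $|s(y)|\le(1+o(1))\sqrt{2T/(\|e\||y''|)}$. Now cut $\Omega$ into thin strips on which $y''$ is nearly constant, and approximate their indicator functions from above and below. Since $|l|^{-1/2}$ is integrable at $0$, part (1) follows.

(2) Let $S=\sqrt T$. Typical solutions have $|s(y)|\ll S$, and $O(1)$ of them have $s(y)$ in a given unit interval. By Lemma \ref{l:line}, a line contains at most $n=O(1)$ of them. Suppose that, for a fixed $\eta>0$ and arbitrarily large $S$, some plane contains $\eta S$ of them. Let $w\in\Delta^*$ be its primitive normal.

Cut the range of $s$ into intervals of a large constant length. Those carrying at most $n$ of these points account for at most $\eta S/2$ points. Hence $\gg S$ intervals carry three non-collinear points $y_0,y_1,y_2$, and on each such interval $|w|\le|[y_1-y_0,y_2-y_0]|\ll1$. By \eqref{markov}, $|w|\ll1$ on $[-S,S]$. Only finitely many $w$ can occur, so one of them is bounded on $\RR$ and is constant. This contradicts total irrationality.
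\end{proof}

\section{Proof of Theorem \ref{thm:planes}}
Put $S=\sqrt T$ and $\kappa=(\log T)^4$, with $T$ large. Hypothesis \eqref{dio} enters only through the next lemma. We apply it twice, each time to a bound $(\log S)^{O(1)}$ with an absolute exponent, and this determines $\theta$.

\begin{lemma}\label{l:dio}
No nondegenerate integral map has $\|\Phi\|_t\le(\log S)^{1/(2\theta)}$ throughout $[-S,S]$.
\end{lemma}
\begin{proof}
Suppose that $\Phi(y)=Ay+r$ does. The derivative of $u_t\Phi u_{-t}$ at $t=0$ is linear in $\Phi$, and by \eqref{markov} it is $O(S^{-1/2})$. So $\Phi$ lies within $O(S^{-1/2})$ of a map of the same shape that commutes with $U$. Associate to $\Phi$ the polynomial $B(Ay,y)+2B(r,y)$ minus its value at $\zeta$. For maps commuting with $U$, this polynomial lies in $\PP$. For $\Phi$ itself it equals $G(x)=B(Agx,gx)+2B(\Phi(\zeta),gx)$, which has integer coefficients. Now $\|G\|^\theta\ll\sqrt{\log S}$ and $\dist(G,\PP)\ll S^{-1/2}$, contrary to \eqref{dio}.
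\end{proof}

Choose $b\geq 2$ with $\Omega\subset[-b,b]^2$. The \emph{level} of a solution is the largest power of two $R\le T$ with $R|y''|\le b$. Since $y'(0)^2=2y(0)y''-Q_0(y)$, a solution of level $R$ satisfies
\begin{equation}\label{box}
|y(0)|\ll S^2,\qquad|y'(0)|\ll S/\sqrt R,\qquad0<|y''|\ll1/R .
\end{equation}
We call a set $Z$ of $m$ solutions of level $R$ flat if $D_RZ$ is flat in $D_R\Lambda$, with its interval inside $\{|t|\ll S/\sqrt R\}$. We call such a set \emph{large} if $m\geq S/\kappa$.

Undoing $D_R$, we attach to a flat set a primitive lattice vector $p$ and an interval $J\subset\{|t|\ll S\sqrt R\}$ of length $R\tau$. For each $y\in Z$ and some $t\in J$ depending on $y$,
\begin{equation}\label{flat}
|p|_J\ll\frac{|J|}m,\qquad|y(t)|\ll R,\qquad|y'(t)|\ll1,\qquad|B(p,y)|\ll\frac\tau m .
\end{equation}
By \eqref{markov} it follows that
\begin{equation}\label{coord}
|p(0)|\ll\frac{S^2}{m\tau},\quad|p'(0)|\ll\frac S{m\tau\sqrt R},\quad|p''|\ll\frac1{m\tau R},\quad|Q_0(p)|\ll\frac1{m^2}.
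\end{equation}

\begin{lemma}\label{l:tail}
For every $\eta>0$ there is $\rho>0$ such that, for large $T$, all but $\eta S$ of the solutions are $\rho$-typical or belong to a large flat set.
\end{lemma}
\begin{proof}
Suppose that the top level $R>T/2$ has $m$ solutions. They satisfy $\|D_Ry\|_0\ll1$. By Lemma \ref{l:basic}(1), either $m\ll1$ or they lie in a plane. If they are collinear, then the primitive direction $p$ has $\|D_Rp\|_0\ll1/m$. If they span a plane, then its primitive normal obeys the same bound, by Lemma \ref{l:basic}(1) in that plane. So these solutions form a flat set unless $m\ll1$.

For any other level $R$, the map $D_R$ sends the solutions into the sets $Y_j(S_R)$ of $D_R\Lambda$, for a power of two $S_R$ with $S/\sqrt R\le S_R\ll S/\sqrt R$. Only $j\ll\log T$ occur, because $\|D_Rp\|_t\gg\|p\|_0/(RS_R^2)\gg1/T$ for lattice vectors $p$ and $|t|\le S_R$.

Condition \eqref{good} holds for $D_R\Lambda$ and $S_R$ whenever $j$ is large and $j\geq R^{1/4}$. Its first half follows from $\delta(0)/R\geq\delta(0)j^{-4}\geq2^{-j/2}$. If $\Phi$ violated the second half, then $D_R^{-1}\Phi D_R$ would be integral for $\Lambda$ and bounded by $R^2j^{4C+16}\le(\log S)^{O(1)}$ on $[-S,S]$. Lemma \ref{l:dio} excludes this.

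Apply Lemma \ref{l:main} to every pair $(R,j)$. This removes $O(\log^3T)$ flat sets, and those that are not large contain $o(S)$ points in total. For a large constant $k$, the number of remaining solutions with $R\geq k^4$ or $j\geq k$ is
$$\ll\sum_{R\geq k^4}\frac S{\sqrt R}\,R^{1/4}+\sum_R\frac S{\sqrt R}\sum_{j\geq k}\frac1{j^2}\ll\frac Sk .$$
All the others are $\rho$-typical, with $\rho$ depending only on $k$.
\end{proof}

\begin{lemma}\label{l:planes}
The large flat sets are covered by an absolutely bounded number of planes.
\end{lemma}
\begin{proof}
Write $X\lsim X'$ for $X\le\kappa^{O(1)}X'$, with an absolute exponent. By Lemma \ref{l:basic}(1), if a box of volume $O(S^{3/4})$ contains a large flat set, then all its points of $\Lambda$ lie in one plane. By \eqref{box}, this disposes of all levels $R>S^{3/2}$ at once. So assume $R\le S^{3/2}$. We treat $\Delta$ and $\Delta^*$ separately.

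\emph{Step 1: the sets with a given vector $p$ lie in at most $24$ planes.} For $p\in\Delta^*$ one plane suffices. Let $p\in\Delta$, so that $\tau=1$. Split the levels into twelve ranges $[R_0,R_1]$ with $R_1=S^{1/8}R_0$. In one range, the intervals $J$ lie in a set
$$\{t:\ |t|\ll S\sqrt{R_1},\ |p(t)|\ll\kappa R_1/S\},$$
which has at most two components. Let $I$ be a component, of length $h$. By \eqref{markov}, $1\ll\|p\|_0\ll\kappa SR_1^2/h^2$, so $h\ll\sqrt{\kappa S}R_1$. Points of flat sets with $J\subset I$ have $|y|_I\ll h^2/R_0$, by \eqref{box} and \eqref{flat}. For any three such points, \eqref{det} gives
$$|\det(p,y_1-y_0,y_2-y_0)|\ll\kappa R_1h/(SR_0^2)\ll\kappa^{3/2}S^{-1/4}.$$
These integers therefore vanish, and the points lie in one plane.

\emph{Step 2: the sets whose vectors are orthogonal to a given $w\neq0$ lie in boundedly many planes.} Let $\mathcal Z$ consist of $0$ and the complex zeros of $w$. For each flat set choose $t\in J$ and a point $z\in\mathcal Z$ nearest to $t$, and put $d=|J|+|t-z|$. It suffices to treat the sets with a given $z$. We have
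$$R\le d\ll S\sqrt R\le S^{7/4},\qquad|z|\ll S\sqrt R .$$
Moreover $|p''|\ll1/(md)$. For $d\le2|J|$ this follows from \eqref{flat} and \eqref{markov}. For $d>2|J|$ it follows from the same bounds and $wp''=w'p'-w''p$ at $t$. Taylor's formula now gives
\begin{equation}\label{atz}
|p(z)|\ll\kappa d/S,\qquad|p'(z)|\ll\kappa/S,\qquad|p''|\ll\kappa/(dS).
\end{equation}

Put $R_z=|z|^2/S^2$. If $d\le\kappa^3R_z$, then $R_z\ll R\le d\le\kappa^3R_z$. The points of all such sets lie in the box $|y(\operatorname{Re}z)|\lsim R_z$, $|y'(\operatorname{Re}z)|\lsim1$, $|y''|\lsim1/R_z$. Its volume is $\lsim1$, so they lie in one plane.

Take two of the other sets, with non-proportional vectors $p,\tilde p$ and with $d\le\tilde d$. Expanding the lattice vector $[p,\tilde p]$ about $z$ and using \eqref{atz}, we get
$$1\ll\|[p,\tilde p]\|_0\ll\frac{\kappa^2}{S^2}\Big(\tilde d+\frac{|z|\tilde d}d+\frac{|z|^2}d\Big).$$
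The first and third terms contribute $o(1)$. As $|z|\ll S\sqrt d$, this forces $\tilde d\gg\kappa^{-2}S\sqrt d$. Given five non-proportional vectors, the largest value of $d$ would be at least $S^{15/8-o(1)}$, which is impossible. So at most four vectors occur, and Step 1 applies.

\emph{Step 3: there are no six vectors with no three coplanar.} Suppose that there are. Any three have determinant at least $1$ in modulus. By \eqref{coord}, each of the three has $\tau\ll\kappa^3$, and two of them have $R\ll\kappa^6$. Hence five of the six have both properties. By \eqref{flat}, these five come with times $t_i\in I=[-\kappa^4S,\kappa^4S]$ and points $y_i$ such that $\|p_i\|_{t_i}\lsim1/|I|$ and $\|y_i\|_{t_i}\lsim1$. Lemma \ref{l:five}, with $K=\kappa^{O(1)}$, now contradicts Lemma \ref{l:dio}.

A maximal family of vectors with no three coplanar thus has at most five members. So all the vectors lie in ten linear planes, and Step 2 finishes the proof.
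\end{proof}

We can now prove Theorem \ref{thm:planes}. Remove the planes of Lemma \ref{l:planes}. By Lemmata \ref{l:tail} and \ref{l:typ}(2), the number of remaining solutions lies between $N_\rho(T)-o(S)$ and $N_\rho(T)+\eta S$, for every $\rho$ that is small in terms of $\eta$. Lemma \ref{l:typ}(1) gives part (1), and with it the sufficiency in part (2). Conversely, suppose that \eqref{asym} holds. By Lemma \ref{l:typ}(1), at most $\eta S$ solutions fail to be $\rho$-typical when $\rho$ is small and $T$ is large. By Lemma \ref{l:typ}(2), no plane contains more than $\eta S+o(S)$ solutions. \qed

\section{Proof of Theorem \ref{thm:alg}}\label{s:alg}
We use two classical theorems, both proved in \cite{Sch}. In both, the linear forms have real algebraic coefficients.
\begin{itemize}
\item \emph{Roth's theorem}, in a weak form. If $\ell$ is a linear form in two variables, then $|\ell(n)|\gg\|n\|^{-2}$ for all $n\in\ZZ^2$ with $\ell(n)\neq0$.
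\item \emph{The subspace theorem.} If $\ell_1,\dots,\ell_k$ are independent linear forms in $k$ variables and $\eta>0$, then the nonzero $n\in\ZZ^k$ with $\prod|\ell_i(n)|\le\|n\|^{-\eta}$ lie in finitely many proper rational subspaces.
\end{itemize}

We first check the hypotheses of Theorem \ref{thm:planes}. In cases (1) and (2), total irrationality follows from Theorem \ref{thm:dense} and Remark (1). Liouville's inequality gives \eqref{dio}, when applied to linear forms defining $\PP$ or the span of $Q$ and $L^2$, respectively. In case (3), the Borel--Cantelli lemma shows that almost every $e$ satisfies $|F(e)|\gg\|F\|^{-O(1)}$ for all nonzero integral quadratic forms $F$. Since $Q$ and $L^2$ vanish at $e$, both hypotheses hold for every $\xi$.

By Lemmata \ref{l:typ} and \ref{l:tail}, it is enough to show that there is no large flat set when $T$ is large. Suppose that there is one for each term of a sequence $S\to\infty$. By \eqref{coord}, the coordinates of its vector $p$ satisfy
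\begin{equation}\label{size}
|X_1|\le S^{1+o(1)},\quad|X_2|\le S^{o(1)},\quad|X_3|\le\frac{S^{-1+o(1)}}{\tau R},\quad|Q_0(p)|\le S^{-2+o(1)} .
\end{equation}

The region $|X_1|\le S^{1.1}$, $|X_3|\le S^{-0.9}$, $|Q_0|\le S^{-1.8}$ has volume $O(S^{-0.7})$. By Siegel's formula and the Borel--Cantelli lemma, for almost every $h$ it contains a lattice vector for only finitely many powers of two $S$. This contradicts \eqref{size} and settles case (3).

In cases (1) and (2), both $\Delta$ and $\Delta^*$ have algebraic bases. We pass to subsequences freely, and assume that $p$ always lies in the same lattice.

\emph{Step 1: if $\RR e$ is rational, then eventually $R\le S^{3/4}$.} This occurs only in case (1). The map $y\mapsto(y'(0),y'')$ sends $\Lambda$ onto an algebraic affine lattice in $\RR^2$, with integer coordinates $(n_1,n_2)$. Suppose that $R>S^{3/4}$ infinitely often. By \eqref{box}, we get points of size $O(S)$ with $|y'(0)y''|\ll S^{-1/8}$ and $0\neq y''\to0$. Apply the subspace theorem to the vectors $(1,n_1,n_2)$ and the three forms whose values are $1$, $y'(0)$, $y''$. Infinitely many of the points then lie on one line. But on a line $y''$ runs through an arithmetic progression, a contradiction.

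\emph{Step 2: eventually $X_3\neq0$.} If $X_3=0$, then \eqref{flat} gives $|X_2|\ll1/m$ and $|X_1|\ll S\sqrt R/m$.

Suppose first that $\RR e$ is not rational. Then neither lattice contains a nonzero constant. The bracket of two independent linear polynomials is a nonzero constant, so $p$ is determined up to sign and has $X_2\neq0$. This contradicts $|X_2|\ll1/m$.

Suppose next that $\RR e$ is rational. Then $\|p\|_0\le S^{3/8+o(1)}$ by Step 1, and Roth's theorem forces $X_2=0$. So $p$ is a constant. It must lie in $\Delta$, whence $\tau=1$ and $1\ll|p|\ll R/m$. This contradicts Step 1.

\emph{Step 3: no subsequence stays in a rational plane.} Let $\sum a_iX_i=0$ be such a plane. On it, Roth's theorem gives $|X_3|\gg\|p\|_0^{-2}$. If $a_1\neq0$, then $\|p\|_0\le S^{o(1)}$, which contradicts \eqref{size}. If $a_1=0$, then $a_2\neq0$, so $X_2=O(X_3)$ and $|X_1|\asymp\|p\|_0$. We obtain the contradiction
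$$S^{-1-o(1)}\le|X_1X_3|\le|Q_0(p)|+X_2^2\le S^{-2+o(1)} .$$

The subspace theorem now gives $|X_1X_2X_3|\geq S^{-o(1)}$. Together with \eqref{size}, this yields
\begin{equation}\label{exact}
|X_1|=S^{1+o(1)},\quad|X_2|=S^{o(1)},\quad|X_3|=S^{-1+o(1)},\quad\tau=S^{o(1)} .
\end{equation}

\emph{Step 4: a rational quadratic form.} The six quantities
$$X_1^2,\quad X_1X_2,\quad X_2^2,\quad X_2X_3,\quad X_3^2,\quad Q_0$$
are independent algebraic linear forms in the quadratic monomials of the integer coordinates of $p$. Their product is at most $S^{-2+o(1)}$, and the monomials are at most $S^{2+o(1)}$. By the subspace theorem, a fixed nonzero quadratic form $F$, integer valued on the lattice, vanishes at $p$ along a subsequence.

Expand $F$ in the six quantities. By \eqref{exact}, each of the first four dominates all later ones. Hence $F=\alpha Q_0+\beta X_3^2$, and $\alpha\neq0$ because $X_3\neq0$. The symmetric operator of $F$ is $v\mapsto\alpha v+\beta v''$, and its inverse has the same shape. A multiple of one of the two is an operator
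$$Av=\alpha_1v+\beta_1v'',\qquad\alpha_1\neq0,\qquad A\Delta\subset\Delta^* .$$
Thus $\alpha_1Q+\beta_1L^2$ is rational. This settles case (2).

\emph{Step 5: a rational centre.} Put $w=p$ if $p\in\Delta^*$, and $w=Ap$ if $p\in\Delta$. The coordinates of $w\in\Delta^*$ also satisfy \eqref{exact}. For $y$ in the flat set, \eqref{flat} and \eqref{exact} give $|B(w,y)|\le S^{-1+o(1)}$. Write $B(w,y)=B(w,\zeta)+n$ with $n\in\ZZ$, so that $|n|\le S^{1+o(1)}$.

Apply the subspace theorem to $(w,n)\in\Delta^*\times\ZZ$ and the forms $X_1,X_2,X_3$ and $B(w,\zeta)+n$. Their product is at most $S^{-1+o(1)}$. So a fixed rational linear relation holds along a subsequence, and by \eqref{exact} it must involve $n$. Hence $B(w,y)=B(w,z)$ for a fixed $z\in\zeta+\QQ\Delta$. As $|B(w,z)|\le S^{-1+o(1)}$, \eqref{exact} forces $z''=0$ and then $z'=0$. So $z$ is a constant, and
$$B(A(y-z),y-z)=\alpha_1Q_0(y)+\beta_1(y'')^2-2\alpha_1zy''$$
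is a nonconstant element of $\PP$ with rational coefficients in $x$. This contradicts total irrationality and settles case (1). \qed

\section{Proof of Theorem \ref{thm:ex}}
(1) Let $\omega$ have irrationality exponent $10$, and put $L=x_3+\omega x_2$ and $Q=2x_1L-x_2^2$. Denote by $a_i$ the coefficient of $x_1x_i$ in a polynomial. On $\PP$ we have $a_1=0$ and $a_2=\omega a_3$. An integral $G$ with nondegenerate quadratic part has $(a_1,a_2,a_3)\neq0$, so $\dist(G,\PP)\gg\|G\|^{-10}$. As $\omega\notin\QQ$, the system is totally irrational and satisfies \eqref{dio}.

There are infinitely many $(x_2,x_3)$ with $x_2>0$ and $|L|=x_2^{-9+o(1)}$. For each of them, $|Q|<1$ holds for $x_2^{9+o(1)}$ integers $x_1$, all of size $x_2^{11+o(1)}$. Since $9/11>4/5$, part (1) follows.

(2) We approximate by rational forms, as in the counterexamples of \cite{EMM1}. Identify $\V$ with $\RR^3$, and consider the pairs $(Q_0\circ g,X_3\circ g)$ with $g\in\SL(3,\RR)$. Let $\mathcal U_j$ be the set of $g$ for which, for some $T>j$, there is a set of more than $(j+1)\sqrt T$ solutions with at most $T^{1/3}$ on any plane. The set $\mathcal U_j$ is open. We show that it is dense.

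Let $\bar a$ denote the conjugate of $a\in\ZZ[\sqrt2]$. The polynomials $(a+\bar at)^2$ generate a lattice in $\V$. Choose $g_1$ so that $g_1\ZZ^3$ is a positive multiple of it, and let $g$ lie in the dense set $g_1\SL(3,\QQ)$. For some $\beta>0$, the lattice $g\ZZ^3$ contains all the isotropic vectors $\beta k(a+\bar at)^2$ with $k$ prime and $a>0$. These vectors are distinct. For a small $c=c(g)>0$ and large $T$, they are solutions whenever
$$0<a<c\sqrt{T/k},\qquad|\bar a|<(2\beta k)^{-1/2}.$$
For fixed $k$, multiplication by a unit turns this rectangle into one with both sides $\asymp T^{1/4}$. So it contains $\sim c'\sqrt T/k$ points $(a,\bar a)$, with $c'>0$ independent of $k$. Only $O_k(T^{1/4})$ of them lie on any curve of degree two, and a plane in $\V$ cuts out such a curve. Since $\sum1/k$ diverges over the primes, a large finite set of primes and then a large $T$ show that $g\in\mathcal U_j$.

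The $g$ for which $e=g^{-1}1$ lies on no rational conic form a residual set, and they give totally irrational systems. By Baire's theorem, one of them lies in every $\mathcal U_j$. Removing $T^{1/6}$ planes deletes at most $\sqrt T$ of the chosen solutions, which proves (2). \qed

\end{document}
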